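\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\sect}{\operatorname{Sect}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Decay of bounded subsolutions]{A short proof of the decay of bounded
subsolutions of $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Pigola and Setti proved that bounded nonnegative solutions of
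$\Delta_p u\geq\Lambda(u)$ outside a compact set vanish at infinity, provided
the manifold is rotationally symmetric and has Ricci curvature bounded below.
We prove this by one comparison with an explicit function on a ball. The proof
needs neither the symmetry nor a growth condition on $\Lambda$. A second short
argument removes the symmetry from their version of the theorem for
$p$-stochastically complete $p$-Feller manifolds, and from their Sobolev
characterization of $p$-stochastic completeness.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give a direct proof of the main theorem of
D.~Bianchi, S.~Pigola and A.G.~Setti, \cite{BiPS}, on the behavior at infinity
of bounded subsolutions of equations driven by the $p$-Laplacian.\smallskip

Throughout, $(M,\langle\cdot,\cdot\rangle)$ is a connected, complete,
noncompact Riemannian manifold of dimension $m\geq2$. We fix $1<p<+\infty$ and
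write
\[
p'=\frac{p}{p-1},\qquad A(X)=|X|^{p-2}X,\qquad \Delta_pu=\dive A(\nabla u).
\]
Given a domain $\Om\Subset M$, consider the equation
\begin{equation}\label{eq-main}
\Delta_pu=\Lambda(u)\quad\text{on }M\setminus\bar\Om,
\end{equation}
where $\Lambda:[0,+\infty)\to[0,+\infty)$ is always assumed to be
non-decreasing, with $\Lambda(0)=0$ and $\Lambda(t)>0$ for $t>0$. By a
{\it subsolution} on an open set $U$ we mean a function
$0\leq u\in C^0(U)\cap W^{1,p}_{\mathrm{loc}}(U)$ such that
\begin{equation}\label{eq-weak}
-\int\langle A(\nabla u),\nabla\vp\rangle\geq\int\Lambda(u)\vp
\end{equation}
for all $0\leq\vp\in C^\infty_c(U)$. By density, \eqref{eq-weak} then holds for
all $0\leq\vp\in W^{1,p}(U)$ with compact support in $U$. Reversing
\eqref{eq-weak} defines {\it supersolutions}. Note that nonnegativity is part
of both definitions.

\begin{theoremA}\label{th-A}
If the Ricci curvature of $M$ is bounded below, then every bounded subsolution
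$u$ of \eqref{eq-main} satisfies
\[
\lim_{x\to\infty}u(x)=0.
\]
\end{theoremA}

This contains \cite[Theorem 1]{BiPS}, where it is further assumed that $M$ is a
{\it model manifold}, that is, $\rr^m$ with a rotationally symmetric metric,
and that
\begin{equation}\label{eq-xi}
\liminf_{t\to0+}t^{-\xi}\Lambda(t)>0\quad\text{for some }0\leq\xi\leq p-1.
\end{equation}

The proof in \cite{BiPS}, the only one we know of for general $p$, follows the
linear theory of \cite{PS,BPS}. It is built on two properties of the equation
\begin{equation}\label{eq-lambda}
\Delta_pu=\lambda u^{p-1},\qquad\lambda>0.
\end{equation}
The manifold is {\it $p$-stochastically complete} if, for every $\lambda>0$,
zero is the only bounded subsolution of \eqref{eq-lambda} on all of $M$; see
\cite{PRS,MV}. It is {\it $p$-Feller} if, for every $\lambda>0$ and every
smooth domain $\Om\Subset M$, the minimal nonnegative solution
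$h\in C^1(M\setminus\Om)$ of \eqref{eq-lambda} on $M\setminus\bar\Om$ with
$h=1$ on $\partial\Om$ tends to zero at infinity. That proof has two parts:
\begin{itemize}
\item[a)] The function $h$ is constructed by exhaustion, using boundary
regularity theory. Its decay is deduced from a weighted $L^p$ estimate, a lower
bound for volumes, a local Sobolev inequality and a mean value inequality.
\item[b)] The subsolution $u$ is dominated by a radial solution. An ODE
analysis based on $p$-stochastic completeness puts that solution in $L^p$. A
Caccioppoli inequality and a global comparison principle then give $u\leq ch$.
\end{itemize}

We use none of these steps. To estimate $u(x)$, we compare $u$ on the ball
$B_R(x)$, where $R=\dist(x,\Om)$, with the function
\[
\e+(\sup u)\left(\frac{\dist(x,\cdot)}{R}\right)^{p'}.
\]
The Laplacian comparison theorem is the only result quoted, and no boundary
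value problem is solved.

The barrier itself is not new. In Euclidean space it gives the nondegeneracy
lemma for the obstacle problem, see \cite{Caf} for $p=2$ and \cite{KKPS} for
general $p$, and it is an instance of the method of local supersolutions,
\cite{Di}. The use of radial barriers under a Ricci bound goes back to
E.~Calabi, \cite{Cal}. The linear Feller property under such a bound is due to
S.T.~Yau, \cite{Ya}, and J.~Dodziuk, \cite{Do}, proved it by the maximum
principle. We also mention \cite{Iv}, where a decay theorem for solutions of
$\Delta_pu=c(x)|u|^{p-2}u$ is announced under Harnack and capacity
assumptions.\smallskip

Part b) above yields two further results on model manifolds, in which curvature
does not appear: \cite[Theorems 2 and 4.6]{BiPS}. The second is the most
general form of the decay theorem in that paper. We prove both on arbitrary
complete manifolds, by an argument independent of Theorem \ref{th-A}. Let
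$\Om_\e$ be the open $\e$-neighborhood of $\Om$.

\begin{theoremA}\label{th-B}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $M$ is $p$-stochastically complete.
\item[(b)] For every domain $\Om\Subset M$ and all $\lambda,\e>0$, every
bounded subsolution of \eqref{eq-lambda} on $M\setminus\bar\Om$ belongs to
$W^{1,p}(M\setminus\bar\Om_\e)$.
\end{itemize}
\end{theoremA}

\begin{theoremA}\label{th-C}
If $M$ is $p$-stochastically complete and $p$-Feller, then every bounded
subsolution of \eqref{eq-main} tends to zero at infinity.
\end{theoremA}

Theorem \ref{th-B} answers \cite[Problem 1]{BiPS} in the affirmative. The
comparison principle that leads from it to Theorem \ref{th-C} is the one
proposed in \cite[Ansatz 3.6]{BiPS}. For $p=2$, the statement of
\cite[Theorem 2]{BiPS} also allows $\e=0$; this requires an extra hypothesis
near $\partial\Om$, as we explain in Remark \ref{rmk-eps}.\smallskip

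Finally, repeating the proof of Theorem \ref{th-A} on smaller and smaller balls
gives compactness of the support.

\begin{theoremA}\label{th-D}
Suppose that the Ricci curvature of $M$ is bounded below and that
\begin{equation}\label{eq-KO}
\int_0^1\big(t\Lambda(t)\big)^{-1/p}\,dt<+\infty.
\end{equation}
Then every bounded subsolution of \eqref{eq-main} vanishes outside a compact
subset of $M$.
\end{theoremA}

Condition \eqref{eq-KO} follows from \eqref{eq-xi} when $\xi<p-1$. Hence
Theorem \ref{th-D} contains \cite[Theorem 3]{BiPS}, which concerns models with
$-\kappa^2\leq\sect\leq0$. Since $\Lambda$ is monotone, \eqref{eq-KO} is
equivalent to the usual hypothesis $(\int_0^t\Lambda)^{-1/p}\in L^1(0+)$ of the
compact support principle. For that principle see \cite{PSZ} in Euclidean space
and \cite{PuRS,BMPR} on manifolds.\medskip

The material is arranged in three sections.\smallskip

\noindent - Section \ref{section-decay} contains the whole proof of Theorem
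\ref{th-A}.\smallskip

\noindent - Section \ref{section-global} proves Theorems \ref{th-B} and
\ref{th-C}.\smallskip

\noindent - Section \ref{section-compact} proves Theorem \ref{th-D}.\smallskip

\noindent The criteria for the $p$-Feller property in \cite[Section 2]{BiPS},
in terms of integral curvature bounds or of the warping function, are neither
used nor reproved here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Decay under a lower Ricci bound}\label{section-decay}

\subsection{Basic facts}
The map $A$ is the gradient of the convex function $|X|^p/p$, so it is
monotone:
\begin{equation}\label{eq-monotone}
\langle A(X)-A(Y),X-Y\rangle\geq0.
\end{equation}

Suppose that $\ric\geq-(m-1)\kappa^2$ with $\kappa\geq0$, and let
$r=\dist(x,\cdot)$ for some $x\in M$. The Laplacian comparison theorem,
\cite[Chapter I, \S1]{SY}, states that $\Delta r\leq(m-1)(\kappa+1/r)$ weakly on
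all of $M$, cut locus included. That is,
\[
-\int\langle\nabla r,\nabla\psi\rangle\leq(m-1)\int\Big(\kappa+\frac1r\Big)\psi
\]
for every compactly supported Lipschitz function $\psi\geq0$. The choice
$\psi=r\vp$ gives
\begin{equation}\label{eq-laplacian}
-\int\langle r\nabla r,\nabla\vp\rangle\leq\int\big(m+(m-1)\kappa r\big)\vp,
\end{equation}
which extends by density to all compactly supported $0\leq\vp\in W^{1,p}(M)$.

\subsection{Comparison on a ball}

\begin{lemma}\label{lemma-ball}
Assume that $\ric\geq-(m-1)\kappa^2$ with $\kappa\geq0$. Let $u$ be a
subsolution of $\Delta_pu=\Lambda(u)$ on $B_R(x)$, bounded above by a constant
$S$. If $u(x)>\e>0$, then
\begin{equation}\label{eq-ball}
\Lambda(\e)\leq(p'S)^{p-1}\,\frac{m+(m-1)\kappa R}{R^p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\dist(x,\cdot)$ and $w=\e+S(r/R)^{p'}$. Since $(p'-1)(p-1)=1$,
\[
A(\nabla w)=c\,r\nabla r,\qquad c=(p'S)^{p-1}R^{-p}.
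\]
The continuous function $\vp=(u-w)_+$ is positive at $x$. It has compact
support in $B_R(x)$, because $w>S$ when $r$ is close to $R$. On $\{\vp>0\}$ we
have $u>\e$ and $\nabla\vp=\nabla u-\nabla w$, while $\nabla\vp=0$ a.e.\
elsewhere. Applying \eqref{eq-weak}, \eqref{eq-monotone} and
\eqref{eq-laplacian}, in this order, we get
\begin{align*}
\Lambda(\e)\int\vp
&\leq-\int\langle A(\nabla u),\nabla\vp\rangle\\
&\leq-\int\langle A(\nabla w),\nabla\vp\rangle
\leq c\,\big(m+(m-1)\kappa R\big)\int\vp.
\end{align*}
Dividing by $\int\vp>0$ gives \eqref{eq-ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-A}]
Fix $\e>0$ and let $S=\sup u$. At any point $x$ with $u(x)>\e$, inequality
\eqref{eq-ball} holds with $R=\dist(x,\Om)$. Its left-hand side is a positive
constant. Its right-hand side tends to $0$ as $R\to+\infty$, because $p>1$.
Hence the set $\{u>\e\}$ is bounded.
\end{proof}

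%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sobolev regularity and global comparison without symmetry}
\label{section-global}

No curvature assumption is made in this section. We fix $o\in M$ and, for
integers $n\geq1$, we put
\[
B_n=B_n(o),\qquad\varrho_n=\min\big\{1,\,(2-\dist(o,\cdot)/n)_+\big\}.
\]
The cut-off functions $\varrho_n$ have compact support, increase to $1$, and
satisfy $|\nabla\varrho_n|\leq1/n$.

We quote the interior regularity theorem of \cite{DB,To} in the following form.
If $v$ is a weak solution of \eqref{eq-lambda} with $0\leq v\leq1$ on an open
set $U\Subset M$, then $v\in C^1(U)$ and $\|v\|_{C^{1,\alpha}(K)}\leq C$ for
each compact $K\subset U$, where $\alpha\in(0,1)$ and $C$ do not depend on $v$.

\subsection{Sobolev regularity of bounded subsolutions}
The assumption of $p$-stochastic completeness enters only through the next
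lemma. The construction is classical for $p=2$, see \cite{Gr}. The functions
$v_n$ play the role of the Khas'minskii potentials of \cite{MV}, but are easier
to obtain.

\begin{lemma}\label{lemma-vn}
Let $M$ be $p$-stochastically complete and let $\lambda>0$. There are solutions
$v_n$ of \eqref{eq-lambda} on $B_n$ such that
\[
0\leq v_n\leq1,\qquad1-v_n\in W^{1,p}_0(B_n),
\]
and, along a subsequence, $v_n\to0$ in $C^1$ on compact subsets of $M$.
\end{lemma}

\begin{proof}
Let $v_n$ minimize the convex and coercive functional
$\int_{B_n}(|\nabla v|^p+\lambda|v|^p)$ on $1+W^{1,p}_0(B_n)$. Truncation at
the levels $0$ and $1$ does not increase the functional, so we may take
$0\leq v_n\leq1$. The Euler--Lagrange equation is \eqref{eq-lambda}. By
interior regularity and the Arzel\`a--Ascoli theorem, a subsequence converges
in $C^1$ on compact sets to a solution $0\leq v\leq1$ of \eqref{eq-lambda} on
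$M$. By $p$-stochastic completeness, $v=0$.
\end{proof}

We would like to test the inequality for $u$ against $u$ itself, which is not
allowed at infinity. We use $(u-v_n)_+$ instead. It converges to $u$ and
vanishes on $\partial B_n$, so no error term arises at infinity.

\begin{proof}[Proof of Theorem \ref{th-B}]
(a)$\Rightarrow$(b). Let $u$ be a bounded subsolution of \eqref{eq-lambda} on
$M\setminus\bar\Om$. By homogeneity we may assume that $u\leq1$. Fix a
Lipschitz function $0\leq\eta\leq1$ with $\eta=0$ on $\Om_{\e/2}$ and $\eta=1$
outside $\Om_\e$. Its gradient is supported in a compact set
$K\subset M\setminus\bar\Om$.

The function $\vp_n=\eta\,(u-v_n)_+$ lies in $W^{1,p}(B_n)$ and satisfies
$0\leq\vp_n\leq1-v_n$. Hence $\vp_n\in W^{1,p}_0(B_n)$, and it is a test
function for $v_n$. Extended by zero, it has compact support in
$M\setminus\bar\Om$, so it is also a test function for $u$. Put
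$E_n=\{x\in B_n\setminus\bar\Om:u(x)>v_n(x)\}$. Subtracting the two weak
formulations and using $(u-v_n)_+\leq1$, we obtain
\begin{multline}\label{eq-energy}
\int_{E_n}\eta\,\langle A(\nabla u)-A(\nabla v_n),\nabla u-\nabla v_n\rangle
+\lambda\int_{E_n}\eta\,(u^{p-1}-v_n^{p-1})(u-v_n)\\
\leq\int_K|A(\nabla u)-A(\nabla v_n)|\,|\nabla\eta|
\end{multline}
for all $n$ so large that $K\subset B_n$.

Let $n\to+\infty$ along the subsequence of Lemma \ref{lemma-vn}. On the right,
$\nabla v_n\to0$ uniformly on $K$. On the left, both integrands are
nonnegative, and each point of $\{u>0\}$ eventually belongs to $E_n$. Since
$\nabla u=0$ a.e.\ on $\{u=0\}$, Fatou's lemma yields
\[
\int\eta\,\big(|\nabla u|^p+\lambda u^p\big)
\leq\int_K|\nabla u|^{p-1}|\nabla\eta|<+\infty.
\]

(b)$\Rightarrow$(a). This is the usual cut-off argument. A bounded subsolution
$u$ of \eqref{eq-lambda} on $M$ lies in $W^{1,p}(M)$ by (b). Testing with
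$\varrho_nu$ gives
\[
\int\varrho_n\big(|\nabla u|^p+\lambda u^p\big)
\leq\frac1n\int u|\nabla u|^{p-1}\longrightarrow0,
\]
so $u=0$.
\end{proof}

\begin{remark}
In the first part of the proof one can also test with $\eta\,T_\delta(u-v_n)$,
where $T_\delta(t)=\min\{t_+/\delta,1\}$ and $\delta>0$. The right-hand side of
\eqref{eq-energy} is unchanged. Drop the nonnegative gradient term on the left,
let $n\to+\infty$, and then let $\delta\to0$. The result is
\[
\lambda\int\eta\,u^{p-1}\leq\int_K|\nabla u|^{p-1}|\nabla\eta|.
\]
Thus $u\in L^q(M\setminus\bar\Om)$ for every $q\geq p-1$. On model manifolds
this is \cite[Theorem 4.1]{BiPS}.
\end{remark}

\begin{remark}\label{rmk-eps}
If $u\in W^{1,p}(\Om_\delta\setminus\bar\Om)$ for some $\delta>0$, then the
conclusion of (b) clearly holds with $\e=0$, for every $p$. Continuity up to
$\partial\Om$ is not enough, even for $p=2$, as a variant of Hadamard's example
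shows. Let $\Om$ be the unit disc in $\rr^2$ and, in polar coordinates, put
\[
H=\sum_{k\geq1}2^{-k}r^{-4^k}\cos(4^k\theta),\qquad u=(H+4r^{-2}-2)_+.
\]
The function $H$ is harmonic for $r>1$ and continuous for $r\geq1$, and
$|H|\leq1$. Where $u>0$ we have $r<2$, hence $\Delta u=16r^{-4}\geq1\geq u/3$.
So $u$ is a bounded subsolution of $\Delta u=u/3$, and it is positive near
$\partial\Om$. However, for every $\rho>1$,
\[
\int_{\{1<r<\rho\}}|\nabla H|^2
=\pi\sum_{k\geq1}\big(1-\rho^{-2\cdot4^k}\big)=+\infty,
\]
and therefore $u\notin W^{1,2}(\rr^2\setminus\bar\Om)$.
\end{remark}

\subsection{Comparing with supersolutions}
The idea of deriving an $L^\infty$ comparison principle from Sobolev regularity
is taken from \cite[Section 3]{BiPS}. In the version below, no integrability is
required of the supersolution.

\begin{theorem}\label{th-comparison}
Let $M$ be $p$-stochastically complete. Let $u$ be a bounded subsolution and
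$h$ a supersolution of \eqref{eq-lambda} on $M\setminus\bar\Om$, both
continuous on $M\setminus\Om$. If $u\leq h$ on $\partial\Om$, then $u\leq h$ on
$M\setminus\Om$.
\end{theorem}

\begin{proof}
Since $h+\delta$ is a supersolution for every $\delta>0$, it suffices to treat
the case where $u<h$ on $\partial\Om$. The open set $E=\{u>h\}$ is then
disjoint from some $\bar\Om_\e$, so $u\in W^{1,p}(E)$ by Theorem \ref{th-B}.
Moreover, $\vp_n=\varrho_n^p(u-h)_+$ is a test function for both $u$ and $h$.

We first use it for $h$ alone. Since $0\leq h<u$ on $E$, we get
\[
\int_E\varrho_n^p|\nabla h|^p
\leq\int_E\big(\varrho_n|\nabla h|\big)^{p-1}\big(|\nabla u|+pu\big)
+\lambda\int_Eu^p.
\]
By Young's inequality,
\[
\int_E\varrho_n^p|\nabla h|^p
\leq\int_E\big(|\nabla u|+pu\big)^p+p\lambda\int_Eu^p,
\]
so that $|\nabla h|\in L^p(E)$. Next we subtract the inequalities for $u$ and
$h$, both tested with $\vp_n$, and apply \eqref{eq-monotone}. This gives
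\[
\lambda\int_E\varrho_n^p\,(u^{p-1}-h^{p-1})(u-h)
\leq\frac pn\int_Eu\,\big(|\nabla u|^{p-1}+|\nabla h|^{p-1}\big).
\]
The last integral is finite by H\"older's inequality. Letting $n\to+\infty$
shows that $E$ has measure zero. Being open, it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-C}]
After enlarging $\Om$, we may assume that it is smooth and that the subsolution
$u$ is continuous on $M\setminus\Om$. Fix $S>\sup u$ and $\e>0$, and set
\[
z=(u-\e)_+,\qquad\lambda=\Lambda(\e)/S^{p-1}.
\]
Given $0\leq\psi\in C^\infty_c(M\setminus\bar\Om)$, take
$\vp=\psi\min\{z/\delta,1\}$ in \eqref{eq-weak}. The term in which
$\min\{z/\delta,1\}$ is differentiated is nonpositive. Dropping it and letting
$\delta\to0+$, we find
\[
-\int\langle A(\nabla z),\nabla\psi\rangle
\geq\Lambda(\e)\int_{\{z>0\}}\psi\geq\lambda\int z^{p-1}\psi.
\]
So $z$ is a bounded subsolution of \eqref{eq-lambda}. The $p$-Feller property
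provides a solution $h\geq0$ of \eqref{eq-lambda} which equals $1$ on
$\partial\Om$ and tends to zero at infinity. Theorem \ref{th-comparison} gives
$z\leq Sh$. Hence $\limsup_{x\to\infty}u(x)\leq\e$, and $\e>0$ was arbitrary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compactness of the support}\label{section-compact}

Lemma \ref{lemma-ball} tells us how far one must move away from $\Om$ in order
to halve an upper bound for $u$. Condition \eqref{eq-KO} makes these distances
summable.

\begin{proof}[Proof of Theorem \ref{th-D}]
Let $\ric\geq-(m-1)\kappa^2$ with $\kappa\geq0$, and let $d=\dist(\cdot,\Om)$.
Choose $L>0$ such that $L^p>(2p')^{p-1}(m+(m-1)\kappa)$, and put
\[
t_k=2^{-k},\qquad R_k=L\,t_k\big(t_k\Lambda(t_k)\big)^{-1/p}.
\]
Since $t\Lambda(t)$ is non-decreasing,
\[
R_k\leq2L\int_{t_{k+1}}^{t_k}\big(t\Lambda(t)\big)^{-1/p}dt,
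\]
so $\sum R_k<+\infty$ by \eqref{eq-KO}. Fix $j$ such that $R_k\leq1$ for $k>j$.
By Theorem \ref{th-A}, there is $d_j>0$ such that $u\leq t_j$ on $\{d>d_j\}$.
For $k>j$ define $d_k=d_{k-1}+R_k$. We show by induction on $k\geq j$ that
\[
u\leq t_k\quad\text{on }\{d>d_k\}.
\]
Assume this for $k-1$ and let $d(x)>d_k$. Then
$B_{R_k}(x)\subset\{d>d_{k-1}\}$, so $u\leq2t_k$ on this ball. If $u(x)>t_k$,
Lemma \ref{lemma-ball} would give the contradiction
\[
\Lambda(t_k)\leq(2p't_k)^{p-1}\,\frac{m+(m-1)\kappa}{R_k^p}
<\frac{L^p\,t_k^{p-1}}{R_k^p}=\Lambda(t_k).
\]
This completes the induction. The numbers $d_k$ increase to a finite limit
$d_\infty$, and $u=0$ outside the compact set $\{d\leq d_\infty\}$.
\end{proof}

\end{document}
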